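\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerrestate}{Theorem}
\newenvironment{restatetheorem}[1]
{\renewcommand\theinnerrestate{#1}\innerrestate}{\endinnerrestate}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\red}{red}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Small Obstructions to Being $d$-Tverberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

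\begin{document}
\maketitle

\begin{abstract}
\noindent
Frick and Jeffs constructed, for each $d$, a graph that is not weakly $d$-Tverberg. Their graph has more than $2^{d^6}$ vertices. We show that $2^{O(\sqrt d\log d)}$ vertices suffice and that $2^{\Omega(d^{1/3})}$ are necessary. For complexes of any fixed dimension $k\ge2$ we find the exact order of growth, which is $d^{1/(k-1)}$. We also construct for every $d\ge4$ a weakly $d$-Tverberg complex that is not $d$-Tverberg, answering a question of Frick and Jeffs.
\end{abstract}

\section{Introduction}

By Tverberg's theorem~\cite{tverberg}, every large enough point set in $\R^d$ splits into $r$ parts whose convex hulls have a point in common. In other words, the nerve of these convex hulls is a simplex. De Loera, Hogan, Oliveros, and Yang~\cite{dhoy} asked which other nerves are unavoidable in this sense.

A simplicial complex $\Delta$ on vertex set $V$ is \emph{weakly $d$-Tverberg} if every sufficiently large finite set $P\subseteq\R^d$ in general position has disjoint subsets $P_v$, $v\in V$, such that the faces of $\Delta$ are exactly the sets $\tau$ with $\bigcap_{v\in\tau}\conv(P_v)\neq\emptyset$. It is \emph{$d$-Tverberg} if the sets $P_v$ can moreover be chosen to cover~$P$. We view graphs as complexes of dimension at most one.

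Trees and cycles are $d$-Tverberg for all $d\ge2$~\cite{dhoy}, and Oliveros and Torres~\cite{ot} proved that a bipartite graph whose smaller side has $d$ vertices is $d$-Tverberg. In the other direction, Frick and Jeffs~\cite{fj} proved that for every $d$ some graph is not weakly $d'$-Tverberg for any $d'\le d$. They also showed that weakly $d$-Tverberg complexes are weakly $(d+1)$-Tverberg, so only the case $d'=d$ matters.

How large must such an example be? Let $N_k(d)$ be the least number of vertices in a complex of dimension at most $k$ that is not weakly $d$-Tverberg. The graph in~\cite{fj} has more than $2^{d^6}$ vertices, and its authors expected much smaller examples to exist. On the other hand, a complex with $m$ facets is weakly $(m+1)$-Tverberg~\cite{fj}, which gives $N_k(d)=\Omega(d^{1/(k+1)})$. Our main result improves both bounds. All logarithms are to base two.

\begin{theorem}\label{thm:graphs}
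We have $2^{\Omega(d^{1/3})}\le N_1(d)\le 2^{O(\sqrt d\log d)}$. More precisely, there is an absolute constant $C$ such that the following hold for all $d,n\ge2$.
\begin{enumerate}
\item[(a)] If $\log n\ge C\sqrt d\log d$, then at most $2^{n^2/2}$ of the $2^{n^2}$ spanning subgraphs of $K_{n,n}$ are weakly $d$-Tverberg.
\item[(b)] If $d\ge300\lceil\log n\rceil^3$, then every graph on $n$ vertices is weakly $d$-Tverberg.
\end{enumerate}
\end{theorem}

Thus the least dimension in which all $n$-vertex graphs are weakly Tverberg lies between $(\log n)^{2-o(1)}$ and $O(\log^3n)$. We do not determine the exponent. For complexes of higher dimension the growth is polynomial, and here our bounds match.

\begin{theorem}\label{thm:complexes}
For every fixed $k\ge2$ we have $N_k(d)=\Theta(d^{1/(k-1)})$.
\end{theorem}

The proofs start from the characterization of weakly $d$-Tverberg complexes by colorful words in~\cite{fj}, recalled as Theorem~\ref{thm:fj} below. Frick and Jeffs asked whether the weakly $d$-Tverberg and the $d$-Tverberg complexes are the same, in which case colorful words would describe both classes. They verified this for cones. We find an additional combinatorial condition that every $d$-Tverberg complex satisfies (Proposition~\ref{prop:strong}), and use it to give a negative answer.

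\begin{theorem}\label{thm:separation}
For every $d\ge4$ there is a simplicial complex on $8(d+1)$ vertices that is weakly $d$-Tverberg but not $d$-Tverberg.
\end{theorem}

Behind Theorem~\ref{thm:graphs} lies a classical extremal problem on words. A \emph{Davenport--Schinzel sequence of order $d$} is a word in which adjacent letters differ and which has no alternating subsequence $uvuv\cdots$ of length $d+2$. Let $\lambda_d(n)$ be the greatest length of such a word on $n$ letters. It is well known that $\lambda_d(n)\le d\binom n2+1$. We locate the range of $d$ in which this bound becomes tight.

\begin{theorem}\label{thm:ds}
There are absolute constants $c,C>0$ such that for all $d\ge1$ and $n\ge2$,
\[
\binom n2\big(d-60\lceil\log n\rceil^3\big)\ \le\ \lambda_d(n)\ \le\ Cd^2\,n^{2-c/\sqrt d}\log n .
\]
\end{theorem}

\begin{remark}
Wellman and Pettie~\cite{wp} proved that $\lambda_d(n)=\Theta(dn^2)$ when $d\ge n^\varepsilon$, and Geneson~\cite{geneson} proved that $\lambda_d(n)\sim d\binom n2$ when $d/\sqrt n\to\infty$. By Theorem~\ref{thm:ds}, the latter already holds when $d/\log^3n\to\infty$. It is noted in~\cite{wp} that the known upper bounds leave open whether $\lambda_d(n)=\Theta(dn^2)$ for all $d\ge\log n$. Theorem~\ref{thm:ds} rules this out for $d$ up to a constant multiple of $(\log n/\log\log n)^2$.
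\end{remark}

\section{Background}

Every vertex of a complex is a face. By a \emph{subword} we mean a subsequence, not necessarily consecutive. For a word $W$ and a set of letters $\tau$, we write $W(\tau)$ for the subword formed by all occurrences of letters from $\tau$. We write $\red(W)$ for the result of shrinking each run of equal letters in $W$ to one letter.

\begin{definition}[\cite{fj}]
A \emph{$d$-colorful word} on a nonempty set $\tau$ consists of $d+1$ successive orderings of $\tau$, called \emph{blocks}, where the last position of each block is also the first position of the next. A word $W$ \emph{$d$-colorfully represents} $\Delta$ if the nonempty faces of $\Delta$ are exactly the sets on which $W$ has a $d$-colorful subword.
\end{definition}

On two letters, a $d$-colorful word is an alternating word of length $d+2$. The following characterization builds on work of Bukh, Loh, and Nivasch~\cite{bln} and of P\'or~\cite{por}.

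\begin{theorem}[Frick and Jeffs~\cite{fj}]\label{thm:fj}
The weakly $d$-Tverberg complexes are exactly those that are $d$-colorfully represented by some word.
\end{theorem}

\subsection{Non-faces correspond to covers of the line.}

Colorful subwords certify faces, and we will need certificates for non-faces as well. Place the letters of $W$ at the points $1,2,\dots,|W|$ of the real line. The \emph{gaps} of a letter $v$ are the open intervals that remain when the positions of $v$ are removed from $\R$. A \emph{chain} is a sequence of gaps $(l_0,r_0),\dots,(l_d,r_d)$, with repetitions allowed, such that
\[
l_0=-\infty,\qquad r_d=\infty,\qquad l_j<r_{j-1}\quad\text{for }1\le j\le d.
\]
For example, if $W=uvvu$ and $d=2$, then the gaps $(-\infty,2)$, $(1,4)$, $(3,\infty)$ of $v,u,v$ form a chain.

\begin{lemma}\label{lem:greedy}
Let $\tau_0,\dots,\tau_d$ be nonempty sets of letters. Put $t_0=0$, and let $t_{j+1}$ be the least integer such that every letter of $\tau_j$ occurs in $[t_j,t_{j+1}]$, with $t_{j+1}=\infty$ if there is none. Then $t_{d+1}=\infty$ if and only if there is a chain in which each $(l_j,r_j)$ is a gap of a letter of $\tau_j$.
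\end{lemma}
\begin{proof}
Given such a chain, $t_j>l_j$ implies $t_{j+1}\ge r_j$. Since $t_0>l_0$ and $r_j>l_{j+1}$, induction gives $t_{d+1}\ge r_d=\infty$.

Conversely, whenever $t_j$ is finite, some letter of $\tau_j$ has a gap $(l_j,t_{j+1})$ with $l_j<t_j$. Indeed, take the letter at position $t_{j+1}$ if this is finite, and otherwise a letter that does not occur in $[t_j,\infty)$. Use these gaps until one has right endpoint $\infty$, and complete the chain with gaps that are unbounded to the right.
\end{proof}

\begin{corollary}\label{cor:cover}
A word has no $d$-colorful subword on a nonempty set $\tau$ if and only if $\R$ can be covered by at most $d+1$ gaps of letters of $\tau$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:greedy} with every $\tau_j=\tau$. If $t_{d+1}$ is finite, then the first occurrences of the letters of $\tau$ in the intervals $[t_j,t_{j+1}]$ form the blocks of a $d$-colorful subword. If a $d$-colorful subword exists, then by induction $t_j$ is at most the last position of its $j$-th block, so $t_{d+1}$ is finite. Finally, every chain covers $\R$, and a minimal cover by at most $d+1$ gaps becomes a chain when we list it from left to right and repeat its last member as needed.
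\end{proof}

The covering condition depends only on the order of the positions. So in Corollary~\ref{cor:cover} we may place the letters at any increasing sequence of real numbers.

\section{Davenport--Schinzel Sequences of Large Order}\label{sec:ds}

We first record the standard length bound together with a counting version. The proof uses the familiar move-to-front encoding.

\begin{lemma}\label{lem:mtf}
On a given alphabet of $n$ letters there are at most $n!\,2^{d\binom n2}$ nonempty Davenport--Schinzel sequences of order $d$. Each has length at most $d\binom n2+1\le dn^2$.
\end{lemma}
\begin{proof}
Given such a sequence $U$, list the letters in order of first occurrence, with unused letters last. Read $U$, and move each letter that is read to the front of the list. Two letters $u,v$ change their relative order exactly when $U(\{u,v\})$ changes letter, so at most $d$ times. Each letter read after the first overtakes a positive number of letters, and these numbers add up to at most $d\binom n2$. There are $2^{d\binom n2}$ sequences of positive integers with such a sum, and this sequence and the initial list determine $U$.
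\end{proof}

The rest of this section proves the upper bound in Theorem~\ref{thm:ds}. By Lemma~\ref{lem:mtf} we may assume $n\ge256$. Fix a Davenport--Schinzel sequence $U$ of order $d$ on $n$ letters. After appending any unused letters, all $n$ of them occur. Put $t=\lfloor(\log n-5)/3\rfloor$, so that $t\ge1$ and $n\ge32\cdot8^t$.

\head{The splitting tree.}
For an interval $I$ of positions, let $n_I$ be the number of distinct letters in $I$. If $n_I\ge2$, then $I$ is the union of a prefix and a suffix that share at most one position and have equally many distinct letters. To see this, start with the empty prefix and the full suffix, and alternately add a position to the prefix and remove it from the suffix. The difference of the two letter counts moves from $-n_I$ to $n_I$ in steps of at most one, so at some point it vanishes. Neither part is then all of $I$, since the other part would have at most one letter.

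Splitting repeatedly, starting from all of $U$, gives a finite binary tree of intervals whose leaves have $n_I=1$. For an inner node $I$, let $B_I$ be the set of letters that occur in both children, and let $b_I=|B_I|$. Each child of $I$ has exactly $(n_I+b_I)/2$ distinct letters.

\head{Claim 1:}
Let $u\neq v$ be letters. At most $d$ pairwise incomparable nodes contain both $u$ and $v$, and at most $d$ nodes $I$ have $u,v\in B_I$.

\head{Proof of Claim 1:}
A node containing both letters contains two adjacent, different entries of $U(\{u,v\})$. There are at most $d$ such pairs of entries. Incomparable nodes share at most one position, so they contain different pairs. It follows that the nodes containing both letters form a subtree with at most $d$ leaves. If $u,v\in B_I$, then $I$ has two children in this subtree, and there are fewer than $d$ such nodes.

\head{Levels.}
For $0\le i\le t$, let $\cL_i$ be the set of topmost nodes with $n_I\le n/2^i$. These nodes are pairwise incomparable and cover $U$. A child has at least half as many letters as its parent, so
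\[
n/2^{i+1}<n_I\le n/2^i\qquad\text{for }I\in\cL_i .
\]
Put $m_i=|\cL_i|$ and $\Phi_i=m_i/4^i$. Our aim is to show that $\Phi_i$ decays exponentially, at a rate of order $1/\sqrt d$.

\head{Claim 2:}
For $0\le i\le t$ we have $|U|\le dn^2\Phi_i$ and $\Phi_i\le8d$.

\head{Proof of Claim 2:}
By Lemma~\ref{lem:mtf}, each member of $\cL_i$ has length at most $dn^2/4^i$, which gives the first bound. Each member contains $\binom{n_I}2\ge n_I^2/4>n^2/4^{i+2}$ pairs of letters. By Claim 1 each pair lies in at most $d$ members, so $m_in^2/4^{i+2}\le dn^2/2$.

\head{Wide nodes.}
Fix $s$ with $0\le s<t$, and let $\cN$ be the set of nodes with $n/2^t<n_I\le n/2^s$. Call $I\in\cN$ \emph{wide} if $b_I\ge n_I/4$. Let $S$ be the sum of $b_I^2$ over the wide nodes. The next two claims bound $S$ from below and from above.

\head{Claim 3:}
$\sum_{i=s}^{t-1}\Phi_i\le19\Phi_s+240S/n^2$.

\head{Proof of Claim 3:}
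Let $Q=\sum_{I\in\cN}n_I^2$. The two children of $I\in\cN$ contribute at most $(n_I+b_I)^2/2$ to $Q$. This is at most $13b_I^2$ if $I$ is wide, and at most $\frac{25}{32}n_I^2$ otherwise. Every node of $\cN$ lies in $\cL_s$ or has its parent in $\cN$, so
\[
Q\le n^2\Phi_s+13S+\tfrac{25}{32}Q .
\]
Also $\cL_s,\dots,\cL_{t-1}$ are disjoint subsets of $\cN$, so $Q\ge\frac{n^2}4\sum_{i=s}^{t-1}\Phi_i$. The two inequalities give the claim.

\head{Claim 4:}
$S/n^2\le8d\,\big/\sum_{i=0}^s\Phi_i^{-1}$.

\head{Proof of Claim 4:}
We may assume $S>0$. Let $B$ be the matrix whose rows are indexed by letters and whose columns are the indicator vectors of the sets $B_I$, for $I$ wide. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $B^{\mathsf T}B$, followed by zeros. We estimate $\sum_j\mu_j^2$ in two ways.

This sum equals $\sum_{u,v}K_{uv}^2$, where $K=BB^{\mathsf T}$. The entries of $K$ add up to $S$, and those off the diagonal are at most $d$ by Claim 1. So the off-diagonal terms contribute at most $dS$. The nodes with $n_I>n/2^t$ are the inner nodes of a binary tree with leaf set $\cL_t$, so $K_{uu}\le|\cN|\le m_t$. By Claim 2, every wide node has $b_I\ge n/2^{t+2}\ge8\cdot4^t\ge m_t/d$. So the diagonal terms contribute at most $m_t\sum_{I\text{ wide}}b_I\le dS$, and
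\begin{equation}\label{eq:frob}
\sum_j\mu_j^2\le2dS .
\end{equation}

Now let $0\le i\le s$. Each wide node lies in the subtree of exactly one $J\in\cL_i$. Let $w_J$ be the vector with entry $b_I$ at the wide nodes $I$ in this subtree and zero elsewhere. The vectors $w_J$ are pairwise orthogonal, and $\sum_J\|w_J\|^2=S$. The vector $Bw_J$ is supported on the at most $n/2^i$ letters of $J$, and its entries add up to $\|w_J\|^2$. By Cauchy--Schwarz,
\[
\frac{\|Bw_J\|^2}{\|w_J\|^2}\ge\frac{2^i}n\|w_J\|^2\qquad\text{whenever }w_J\ne0 .
\]
By Ky Fan's inequality~\cite{fan}, the Rayleigh quotients of $m$ orthogonal vectors with respect to a symmetric matrix add up to at most the sum of its $m$ largest eigenvalues. Hence $\mu_1+\dots+\mu_{m_i}\ge2^iS/n$.

Write $\mu(x)=\mu_{\lceil x\rceil}$ for $x>0$. Let $x_i\le m_i$ be the least number with $\int_0^{x_i}\mu=2^iS/n$, and put $x_{-1}=0$. The interval $[x_{i-1},x_i]$ has length at most $m_i$, and the integral of $\mu$ over it is at least $2^{i-1}S/n$. By Cauchy--Schwarz again,
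\[
\sum_j\mu_j^2\ \ge\ \sum_{i=0}^s\int_{x_{i-1}}^{x_i}\mu^2\ \ge\ \sum_{i=0}^s\frac{4^{i-1}S^2}{n^2m_i}\ =\ \frac{S^2}{4n^2}\sum_{i=0}^s\Phi_i^{-1}.
\]
Comparing this with \eqref{eq:frob} proves the claim.

\head{Conclusion of the proof.}
Let $R_s=\sum_{i=s}^{t-1}\Phi_i$. Claims 3 and 4 show that for all $0\le s<t$,
\[
R_s\le19\Phi_s+\frac{1920\,d}{\sum_{i=0}^s\Phi_i^{-1}} .
\]
Put $h=\lceil100\sqrt d\rceil$, and let $a\ge0$ satisfy $a+2h<t$. Some $s$ with $a+h\le s<a+2h$ has $\Phi_s\le R_a/h$. Cauchy--Schwarz gives $\sum_{i=a}^{a+h-1}\Phi_i^{-1}\ge h^2/R_a$. Therefore
\[
R_{a+2h}\le R_s\le\Big(\frac{19}h+\frac{1920\,d}{h^2}\Big)R_a\le\frac{R_a}2 .
\]
With $p=\lfloor(t-1)/(2h)\rfloor$ we obtain $\Phi_{t-1}\le R_{2hp}\le2^{-p}R_0$. Claim 2 now gives $|U|\le8d^2t\,2^{-p}n^2$. Since $t\le\log n$ and $p\ge\frac{\log n}{606\sqrt d}-2$, the upper bound in Theorem~\ref{thm:ds} holds with $c=1/606$. \qed

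\section{Small Complexes That Are Not Weakly $d$-Tverberg}\label{sec:small}

As in~\cite{fj}, we use the fact that a representing word has few runs when restricted to an independent set. There this is applied to one side of a bipartite graph, in order to count possible neighborhoods. We apply it to all parts at once and count entire complexes.

Let $r\ge2$, and let $V_1,\dots,V_r$ be disjoint sets of size $n$. A \emph{transversal} is a set consisting of one element from each $V_i$. For a family $H$ of transversals, let $\Delta_H$ be the complex on $V_1\cup\dots\cup V_r$ whose faces are the sets of size at most one and the subsets of members of $H$. There are $2^{n^r}$ such complexes.

\begin{lemma}\label{lem:count}
Let $\lambda=\lambda_d(n)$, and let $M$ be the number of nonempty Davenport--Schinzel sequences of order $d$ on $n$ given letters. At most $M^r(4r+1)^{2r^2\lambda}$ of the complexes $\Delta_H$ are weakly $d$-Tverberg.
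\end{lemma}
\begin{proof}
If $\Delta_H$ is weakly $d$-Tverberg, then by Theorem~\ref{thm:fj} some word $W$ represents it $d$-colorfully. No edge lies inside $V_i$, so $U_i=\red(W(V_i))$ is a Davenport--Schinzel sequence of order $d$. Mark each position of $W$ at which a run of some $W(V_i)$ begins. Cutting before each marked position divides $W$ into at most $r\lambda$ \emph{segments}. The alphabet of a segment contains at most one letter from each~$V_i$.

Form $W'$ by keeping only the first and last occurrence of each letter in each segment, in their original positions. Then $W'$ has length at most $2r^2\lambda$ and includes all marked positions. For each of its positions, record which $V_i$ contains the letter, whether the position is marked, and whether the alphabet of its segment belongs to $H$. There are at most $(4r+1)^{2r^2\lambda}$ possible records. The record and $U_1,\dots,U_r$ determine the word $W'$ and its division into segments. It remains to show that they determine $H$.

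Let $\tau$ be a transversal. If $\tau$ is the alphabet of a segment, the record says whether $\tau\in H$. Otherwise every segment misses a letter of $\tau$. Each gap of a letter in $W$ lies in a gap of the same letter in $W'$. Conversely, a gap in $W'$ that is not a gap of the same letter in $W$ has both endpoints in one segment. It therefore lies in a gap, in $W$, of a letter of $\tau$ missing from that segment. By Corollary~\ref{cor:cover}, $\tau\in H$ if and only if $W'$ has a $d$-colorful subword on $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(a)]
Apply Lemma~\ref{lem:count} with $r=2$ and $M\le(n+1)^\lambda$. Put $x=(\log n)/\sqrt d$. By Section~\ref{sec:ds}, the logarithm of the resulting bound is
\[
O(\lambda\log n)=O\big(d^3x^22^{-cx}\big)\,n^2 .
\]
If $x\ge C\log d$, then $x\ge C$ and $d^3\le2^{3x/C}$. For a large enough absolute constant $C$, the logarithm is therefore at most $n^2/2$.
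\end{proof}

\section{Representing Complexes in Low Dimension}

Oliveros and Torres~\cite{ot} and Frick and Jeffs~\cite{fj} represent a complex by concatenating one colorful word for each facet. We do the same with all faces, and order them so that any two letters interleave rarely. The order comes from a recursion through set systems in which two points share few sets, an idea that Wellman and Pettie~\cite{wp} used to build long Davenport--Schinzel sequences.

\begin{definition}
An \emph{$r$-scheme} on $V$ is a finite rooted tree whose nodes are labeled by subsets of $V$, subject to the following conditions. The root has label $V$, and each other label is contained in the label of the parent. Leaf labels have size at most $r$, and every subset of $V$ of size at most $r$ lies in a leaf label.

A node is \emph{charged} to a pair $\{u,v\}$ if its label meets $\{u,v\}$ and it either is the root or has a parent containing both $u$ and $v$. The \emph{cost} of the scheme is the largest number of nodes charged to one pair.
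\end{definition}

Intersecting all labels with a subset of $V$ gives a scheme on that subset, of no larger cost.

\begin{lemma}\label{lem:scheme}
Suppose that $V$ has an $r$-scheme of cost $\kappa$, and that $d\ge(2^r+1)\kappa$. Then every complex $\Delta$ on $V$ of dimension at most $r-1$ is weakly $d$-Tverberg.
\end{lemma}
\begin{proof}
Visit the leaves in depth-first order. At each leaf, write a $d$-colorful word on each nonempty face of $\Delta$ contained in its label. The resulting word $W$ has a $d$-colorful subword on every nonempty face. Each node corresponds to an interval of $W$, namely the part written in its subtree.

Let $\tau$ be a non-face, and choose distinct $u,v\in\tau$. Consider the nodes charged to $\{u,v\}$ that either contain only one of $u,v$ or are leaves containing both. Their intervals are disjoint and include all occurrences of $u$ and $v$. An interval of the first kind misses a letter of $\tau$. An interval of the second kind consists of at most $2^r$ words on faces, each of which misses a letter of $\tau$. The rest of $W$ consists of at most $\kappa+1$ intervals that miss $u$.

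Thus $(2^r+1)\kappa\le d$ cuts suffice to divide $W$ into pieces that each miss a letter of $\tau$. Each of the $d+1$ blocks of a $d$-colorful subword on $\tau$ would straddle a cut, and no two blocks can straddle the same cut. So there is no such subword, and Theorem~\ref{thm:fj} applies.
\end{proof}

For graphs we use a randomized quadtree on the adjacency matrix. The nodes that contain two given rows are then dominated by a critical branching process.

\begin{lemma}\label{lem:two}
A set of $n\ge2$ elements has a $2$-scheme of cost at most $60\lceil\log n\rceil^3$.
\end{lemma}
\begin{proof}
We may assume that $|V|=n=2^\ell$. The nodes at height $h$ are pairs $(X,Y)$ of subsets of size $2^h$, with label $X\cup Y$, and the root is $(V,V)$. At a node of height $h\ge1$, split each of $X$ and $Y$ uniformly at random into two halves, independently of all other choices. The four children pair a half of $X$ with a half of $Y$. At each height the products $X\times Y$ partition $V\times V$, so this is a $2$-scheme.

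Fix $u\neq v$. Given a node of height $h\ge1$ with $u,v\in X$, let $Z_h$ be the number of nodes in its subtree whose first set contains both $u$ and $v$. Then $Z_1=1$. For $h\ge2$, the two elements stay in the same half with probability at most $1/2$. In that case $Z_h$ is $1$ plus two independent copies of $Z_{h-1}$, and otherwise $Z_h=1$. Put $\theta=1/(2\ell^2)$ and $f_h=\mathbb E\,e^{\theta Z_h}$. Then
\[
f_h\le e^\theta\,\frac{1+f_{h-1}^2}2 .
\]
By induction $f_h\le e^{2\theta h}$ for $h\le\ell$, because for $x=2\theta(h-1)$ we have
\[
\frac{1+e^{2x}}2=e^x\cosh x\le e^{x+x^2/2}\le e^{x+\theta}.
\]
Markov's inequality gives $\Pr(Z_\ell\ge6\ell^3)\le e^{1-3\ell}<n^{-2}$, and the same holds for second sets. So for some outcome all $n(n-1)$ of these counts are at most $6\ell^3-1$.

Exactly $\ell+1$ nodes have $(u,v)\in X\times Y$, and likewise for $(v,u)$. Hence at most $12\ell^3+2\ell\le14\ell^3$ labels contain both $u$ and $v$. The cost is at most $1+4\cdot14\ell^3\le60\ell^3$.
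\end{proof}

Lemmas~\ref{lem:scheme} and~\ref{lem:two} prove Theorem~\ref{thm:graphs}(b), which completes the proof of Theorem~\ref{thm:graphs}. The same scheme gives the remaining half of Theorem~\ref{thm:ds}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ds}]
Put $\kappa=60\lceil\log n\rceil^3$. We may assume $d>\kappa$. In the scheme of Lemma~\ref{lem:two}, choose for each pair of letters one leaf with that label, and assign to it an alternating word of length $d+1-\kappa$ on the pair. Concatenate these words in depth-first order to obtain $W$. Outside the word assigned to $\{u,v\}$, all occurrences of $u$ and $v$ lie in at most $\kappa$ intervals that each contain only one of the two letters. So $W(\{u,v\})$ has at most $d+1$ runs. Hence $\red(W)$ is a Davenport--Schinzel sequence of order $d$, and its length is at least $\binom n2(d-\kappa)$.
\end{proof}

For larger faces a deterministic construction is available.

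\begin{lemma}\label{lem:three}
For fixed $r\ge3$, a set of $n$ elements has an $r$-scheme of cost $O(n^{r-2})$.
\end{lemma}
\begin{proof}
Let $\kappa(n)$ be the least cost, which is nondecreasing in $n$. Let $q$ be a prime. Any $r$ points of $\mathbb F_q^r$ lie in an affine hyperplane. So we obtain an $r$-scheme on $\mathbb F_q^r$ by attaching to the root an optimal scheme on each hyperplane. Given two points, $(q^{r-1}-1)/(q-1)$ hyperplanes contain both, and $2q^{r-1}$ contain exactly one. Thus
\[
\kappa(q^r)\le3q^{r-1}+\frac{q^{r-1}}{q-1}\,\kappa(q^{r-1}).
\]
By a theorem of Ingham~\cite{ingham}, the interval $[x,x+x^{2/3}]$ contains a prime for all large $x$. For large $n$, let $q$ be such a prime for $x=n^{1/r}$. Write $g(n)=\kappa(n)/n^{r-2}$. Since $r(r-2)\ge r$, we get
\[
g(n)\le\Big(\frac{q^r}n\Big)^{r-2}\Big(\frac3q+\frac q{q-1}\,g(q^{r-1})\Big).
\]
Hence $g(n)+1\le\big(1+O(n^{-1/(3r)})\big)\big(g(q^{r-1})+1\big)$, where $q^{r-1}\le n/2$ for large $n$. Iterate until the argument falls below a constant depending on $r$. The error terms are dominated by a convergent geometric series, so $g$ is bounded.
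\end{proof}

\begin{restatetheorem}{\ref{thm:complexes}}
For every fixed $k\ge2$ we have $N_k(d)=\Theta(d^{1/(k-1)})$.
\end{restatetheorem}
\begin{proof}
Put $r=k+1$. By Lemmas~\ref{lem:scheme} and~\ref{lem:three}, every complex of dimension at most $k$ on $n$ vertices is weakly $d$-Tverberg once $d$ exceeds a constant multiple of $n^{k-1}$. This is the lower bound. By Lemmas~\ref{lem:mtf} and~\ref{lem:count}, at most $2^{O(dn^2)}$ of the $2^{n^{k+1}}$ complexes $\Delta_H$ are weakly $d$-Tverberg. So one of them is not, as soon as $n^{k-1}$ exceeds a constant multiple of $d$. It has $(k+1)n$ vertices and dimension at most $k$.
\end{proof}

\section{A Weakly $d$-Tverberg Complex That Is Not $d$-Tverberg}

Rapidly increasing points on the moment curve are a standard example of a sequence whose minimal Tverberg partitions are the colorful ones; see~\cite{por}. We add $d+1$ further points to such a sequence. A partition must assign these points to vertices, and the effect is to exclude one vertex from each position of a chain.

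We index tuples $\alpha\in V^{d+1}$ by $0,\dots,d$, and write $\alpha_{<j}\beta_{\ge j}$ for $(\alpha_0,\dots,\alpha_{j-1},\beta_j,\dots,\beta_d)$. A set \emph{contains} a tuple if it contains all of its entries.

\begin{proposition}\label{prop:strong}
If $\Delta$ is a $d$-Tverberg complex on $V$, then there is $\A\subseteq V^{d+1}$ with the following properties.
\begin{enumerate}
\item[(A1)] A subset of $V$ is a non-face of $\Delta$ if and only if it contains a member of $\A$.
\item[(A2)] If $\alpha,\beta\in\A$ and $1\le j\le d$, then $\alpha_{<j}\beta_{\ge j}\in\A$ or $\beta_{<j}\alpha_{\ge j}\in\A$.
\item[(A3)] For each $j$ there is a vertex $a_j$ such that $\alpha_j\neq a_j$ for all $\alpha\in\A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $N$ so large that $\Delta$ is the nerve of a partition of every general position set with at least $N$ points. Let $T>4$ be a large number, to be specified below. In $\R^{d+1}$, consider the standard basis vectors $e_0,\dots,e_d$ and the vectors
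\[
p_i=(1,T^i,T^{2i},\dots,T^{di}),\qquad1\le i\le N.
\]
Every square submatrix of $(T^{ij})$ is nonsingular, because a nonzero polynomial with at most $m$ terms has fewer than $m$ positive roots. So any $d+1$ of our vectors are linearly independent. Scaling them into the hyperplane $y_0+\dots+y_d=1$ gives a general position set in a copy of $\R^d$.

Hence the vectors can be partitioned into sets $P_v$ so that $\tau\in\Delta$ exactly when the convex cones spanned by the sets $P_v$, $v\in\tau$, share a nonzero vector. Let $W$ be the word whose $i$-th letter is the vertex that receives $p_i$, and let $a_j$ be the vertex that receives $e_j$. Let $\A$ consist of the tuples $\alpha$ such that $\alpha_j\neq a_j$ for all $j$, and such that some chain has $(l_j,r_j)$ a gap of $\alpha_j$ for all $j$.

Property (A3) holds by definition. For (A2), take chains for $\alpha$ and $\beta$. The one with the larger value of $r_{j-1}$ can be continued from index $j$ by the other. It remains to prove (A1).

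\head{Sets that contain a member of $\A$.}
Let $\alpha\in\A$, with chain $(l_j,r_j)$. Every vector $y\in P_{\alpha_j}$ satisfies
\begin{equation}\label{eq:gap}
y_j\le T^{l_j}y_{j-1}+T^{-r_j}y_{j+1},
\end{equation}
where terms with exponent $-\infty$ are omitted. Indeed, $y$ is either some $p_i$ with $i\le l_j$ or $i\ge r_j$, or a basis vector other than $e_j$. So a vector $y$ common to the cones of $\alpha_0,\dots,\alpha_d$ is nonnegative and satisfies \eqref{eq:gap} for all $j$. Finite endpoints of gaps are integers, so we can choose reals $s_1,\dots,s_d$ with $l_j+\frac12\le s_j\le r_{j-1}-\frac12$. Put $z_j=y_j/T^{s_1+\dots+s_j}$ and $z_{-1}=z_{d+1}=0$. Then \eqref{eq:gap} gives $z_j\le T^{-1/2}(z_{j-1}+z_{j+1})$. Since $T>4$, the largest $z_j$ must be zero. Thus $y=0$, and every set containing $\alpha$ is a non-face.

\head{Sets that contain no member of $\A$.}
Let $\tau$ be such a set. We show that it is a face, and may assume $|\tau|\ge2$. Lemma~\ref{lem:greedy}, applied to $\tau_j=\tau\setminus\{a_j\}$, gives finite $t_0\le\dots\le t_{d+1}$. For $v\in\tau$ and $0\le j\le d$ we select a vector $\pi(v,j)\in P_v$. If $v$ occurs in $[t_j,t_{j+1}]$, let $\pi(v,j)=p_i$, where $i$ is its first occurrence there. Otherwise $v=a_j$, and we let $\pi(v,j)=e_j$. Let $X_v$ be the set of vectors selected for $v$.

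By minimality of $t_{j+1}$, the letter at position $t_{j+1}$ lies in $\tau$ and does not occur earlier in $[t_j,t_{j+1}]$. A position that lies in several of these intervals is an endpoint of each. It follows that a selected vector $p_i$ is selected for every $j$ with $t_j\le i\le t_{j+1}$. It also follows that for $1\le j\le d$ we have $\pi(v,j-1)=\pi(v,j)$ for exactly one $v\in\tau$, namely the letter at $t_j$. Hence $\sum_v|X_v|=|\tau|(d+1)-d$.

Divide coordinate $j$ by $T^{t_1+\dots+t_j}$, and then divide each selected vector $x$ by its largest coordinate to obtain $\hat x$. This does not affect whether cones share a nonzero vector. Coordinates $j$ and $j-1$ of $\hat p_i$ have ratio $T^{i-t_j}$. So if we keep $W$, $a_0,\dots,a_d$, and $\tau$ fixed and let $T\to\infty$, then for $x\in X_v$ the vector $\hat x$ tends to the indicator vector of $\{j\mid\pi(v,j)=x\}$. Consider the homogeneous linear system
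\[
\sum_{x\in X_v}c_x\hat x=z\qquad(v\in\tau)
\]
in the unknowns $c_x$ and $z_0,\dots,z_d$. It has one more unknown than equations, so it has a solution of norm one for every $T$. The limiting system reads $c_{\pi(v,j)}=z_j$ for all $v$ and $j$. This forces $z_{j-1}=z_j$ for each $j$, and so all unknowns are equal. By compactness, for large $T$ the entries of a norm-one solution are nonzero and of one sign. The cones then share a nonzero vector.

The required size of $T$ depends only on $W$, $a_0,\dots,a_d$, and $\tau$. Once $N$ is fixed there are finitely many possibilities for these data, so one value of $T$, chosen at the outset, works for all of them.
\end{proof}

We now fix $d\ge4$ and construct the complex of Theorem~\ref{thm:separation}. It is designed so that (A1) and (A2) force every vertex to appear in the same position of some tuple, contrary to (A3).

\head{Frames and cells.}
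We use two \emph{frames} $f\in\{0,1\}$. Each is an array of \emph{cells} $(i,j)$, with rows $1\le i\le4$ and columns $0\le j\le d$. To cell $(i,j)$ of frame $f$ we attach the interval
\[
f(d+1)+\Big(j-\frac i{20}-\frac1{100},\ \ j+1-\frac i{20}+\frac1{100}\Big),
\]
with the left endpoint replaced by $-\infty$ if $j=0$, and the right endpoint by $\infty$ if $j=d$. Within a frame, the intervals of $(i,j)$ and $(i',j+1)$ meet if and only if $i\le i'$. This remains true if endpoints move by less than $1/1000$.

\head{Hosts and guests.}
There is one vertex $v^f_{i,j}$ for each cell, called its \emph{host}. This gives $8(d+1)$ vertices. We call $v^f_{i,j}$ a \emph{left} vertex if $j=0$, a \emph{right} vertex if $j=d$, and an \emph{inner} vertex otherwise. In addition, every vertex is a \emph{guest} of exactly one cell, as follows.
\begin{itemize}
\item The guests of $(4,2)$ in frame $f$ are $v^f_{1,0},v^f_{1,d},v^f_{2,d},v^f_{3,d}$ and all inner vertices of the other frame.
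\item The guests of $(1,2)$ in frame $f$ are $v^f_{4,d},v^f_{4,0},v^f_{3,0},v^f_{2,0}$.
\end{itemize}
A vertex \emph{occupies} the two cells of which it is host or guest. Since $d\ge4$, the intervals of these two cells are at distance more than $1/2$ from each other.

Place finitely many copies of each vertex on the real line, all at distinct points, as follows. Two gaps of each vertex are the intervals of the cells it occupies, with endpoints moved by less than $1/1000$. Outside these two gaps its copies are so dense that each remaining gap meets $[0,2d+2]$ in length less than $1/(3d+3)$. We call these remaining gaps \emph{short}. By Corollary~\ref{cor:cover}, the resulting word $d$-colorfully represents a simplicial complex $\Delta$. By Theorem~\ref{thm:fj}, $\Delta$ is weakly $d$-Tverberg.

A \emph{path} in a frame is a tuple $(x_0,\dots,x_d)$ of vertices, not necessarily distinct, such that $x_j$ occupies a cell $(i_j,j)$ of that frame and $i_0\le\dots\le i_d$.

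\head{Claim 5:}
A set $\tau$ is a non-face of $\Delta$ if and only if it contains a path, or contains both a left vertex of frame $1$ and a right vertex of frame $0$. In particular, every non-face contains a left vertex and a right vertex.

\head{Proof of Claim 5:}
Both kinds of sets give covers of $\R$ by at most $d+1$ gaps, so they are non-faces by Corollary~\ref{cor:cover}. Conversely, take such a cover by gaps of vertices of $\tau$, and suppose that $\tau$ has no left vertex of frame $1$. For $0\le j\le d$, the short gaps in the cover are too small to cover $[j+\frac13,j+\frac23]$. The only other available gaps that meet this interval come from column $j$ of frame $0$. So the cover consists of exactly one interval from each column of frame $0$. Consecutive ones must meet, which gives a path. If instead $\tau$ has no right vertex of frame $0$, the same argument shifted by $d+1$ gives a path in frame $1$.

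\medskip
Now suppose that $\Delta$ is $d$-Tverberg, and let $\A$ be as in Proposition~\ref{prop:strong}. Reversing all tuples of $\A$ preserves (A1)--(A3). By \emph{row $i$} of frame $f$ we mean the tuple $(v^f_{i,0},\dots,v^f_{i,d})$.

\head{Claim 6:}
After possibly reversing all its tuples, $\A$ contains rows $2$ and $3$ of both frames.

\head{Proof of Claim 6:}
Consider only the vertices in rows $2$ and $3$ of one frame. By Claim 5, a non-face among them contains a path in that frame. Columns $1$ and $3$ have no guests, so this path has $2\le i_1\le i_2\le i_3\le3$, and hence uses only hosts. It is therefore an initial segment of row $2$ followed by the complementary final segment of row $3$. In particular, each of the two rows is a minimal non-face with $d+1$ elements. By (A1), $\A$ contains a rearrangement $\alpha$ of row $2$ and a rearrangement $\beta$ of row $3$.

For $1\le j\le d$, properties (A1) and (A2) show that $\alpha_{<j}\beta_{\ge j}$ or $\beta_{<j}\alpha_{\ge j}$ is a rearrangement of such a path. In the first case $\{\alpha_0,\dots,\alpha_{j-1}\}$ is an initial segment of row $2$, and in the second it is a final segment. These sets are nested, nonempty, and proper, so they are all initial or all final. Thus $\alpha$ is row $2$ or its reverse. Likewise $\beta$ is row $3$ or its reverse.

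Finally, suppose that $\A$ contains one of the four rows and the reverse of another. Then (A2) with $j=1$ gives a member of $\A$ with no left vertex or with no right vertex, contradicting Claim~5.

\head{Claim 7:}
With $\A$ as in Claim 6, for every vertex $a$ there is $\gamma\in\A$ with $\gamma_2=a$.

\head{Proof of Claim 7:}
We work in the frame in which $a$ is a guest, and omit it from the notation. Write $g=2$ for the column that has guests. We will use only that $2\le g\le d-2$.

Suppose first that $a$ is a guest of $(4,g)$. Let $\rho\in\A$ be row $2$, and let
\[
\tau=\{v_{2,0},a\}\cup\{v_{4,m}\mid m\neq0,g\}.
\]
This set contains a path, so it contains some $\gamma\in\A$. The vertex $a$ is a left or right vertex of our frame, or an inner vertex of the other frame. By Claim 5, any non-face among the vertices of $\tau$ and $\rho$ therefore contains a path in our frame. In columns $1$ and $g+1$, such a path must use the host in row $2$ or row $4$.

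Let $j\in\{g,g+1\}$. The tuple $\gamma_{<j}\rho_{\ge j}$ does not include $v_{2,1}$. A path among its entries would have $i_1=4$, so it would use a left vertex and all $v_{4,m}$ with $m\neq0,g$. None of these $d$ vertices appears in $\rho_{\ge j}$, and $\gamma_{<j}$ has only $j\le d-1$ entries. So there is no such path, and (A2) gives
\[
\rho_{<j}\gamma_{\ge j}\in\A\qquad\text{for }j=g\text{ and }j=g+1 .
\]
Each of these two tuples thus has a path among its entries.

For $j=g+1$, the vertex $v_{2,g+1}$ is not available, so the path ends with $v_{4,g+1},\dots,v_{4,d}$. These $d-g$ vertices must be exactly the entries of $\gamma_{\ge g+1}$. In particular, $a$ is not an entry of $\gamma_{\ge g+1}$.

For $j=g$, the path has $i_g\ge i_1\ge2$. Among the vertices of $\tau$ and $\rho_{<g}$, only $a$ occupies one of the cells $(2,g)$, $(3,g)$, $(4,g)$. So $a$ is an entry of $\rho_{<g}\gamma_{\ge g}$. It appears neither in $\rho_{<g}$ nor in $\gamma_{\ge g+1}$, and hence $\gamma_g=a$.

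If $a$ is a guest of $(1,2)$, rename the cells and hosts of our frame by $(i,j)\mapsto(5-i,d-j)$, and reverse all tuples. This takes paths to paths and row $3$ to row $2$. The guests of $(1,2)$ become the guests $v_{1,0},v_{1,d},v_{2,d},v_{3,d}$ of $(4,d-2)$. The argument above with $g=d-2$ places $a$ in position $d-2$ of a reversed tuple, that is, in position $2$ of a member of $\A$.

\head{Summary.}
The complex $\Delta$ was defined by a word, so it is weakly $d$-Tverberg. If it were $d$-Tverberg, Claim 7 would contradict (A3). This proves Theorem~\ref{thm:separation}. \qed

\section{Concluding Remarks and Questions}

The gap in Theorem~\ref{thm:graphs} is the same as the gap in Theorem~\ref{thm:ds}. Our obstruction uses a second moment, while our construction pays an extra factor of $\log n$ for a union bound over all pairs of vertices. Through Lemma~\ref{lem:count}, a sufficiently strong improvement of the upper bound on $\lambda_d(n)$ would give smaller graphs that are not weakly $d$-Tverberg.

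The examples of Section~\ref{sec:small} are in particular not $d$-Tverberg. Our positive results concern only the weak notion, and by Theorem~\ref{thm:separation} they do not transfer automatically. In the plane, Oliveros and Torres~\cite{ot} give an extension theorem for partitions of points in convex position, whereas our construction needs $d\ge4$. This suggests the following questions.

\begin{enumerate}
\item Is $\log N_1(d)=d^{\delta+o(1)}$ for some $\delta$? If so, what is its value in $[\frac13,\frac12]$?
\item Is every weakly $3$-Tverberg complex $3$-Tverberg?
\item Is there a function $F$ such that every weakly $d$-Tverberg complex is $F(d)$-Tverberg?
\item Is every graph on $n$ vertices $d$-Tverberg for some $d$ that is polylogarithmic in $n$?
\end{enumerate}

\end{document}
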